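\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate,esint}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\divv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mob}{\mathbb{M}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tv}{\tilde v}
\newcommand{\tq}{\tilde q}
\allowdisplaybreaks

\begin{document}

\title[Incompressible limit for a fluid mixture: a short proof]{A short proof of the incompressible limit\\ for a fluid mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Druet's theorem on the low Mach-number limit of an isothermal ideal mixture: weak solutions converge, pressure included, to a regular solution of the incompressible model for as long as the latter exists. The limit velocity is not solenoidal, so the pressure remains in the relative energy inequality. We control it by a pointwise concavity inequality and a corrector added to the comparison velocity. No uniform a priori bound for the pressure or the chemical potentials is needed, and one Gronwall argument gives all convergences, with a rate. The original statement also asserts that the time-dependent shifts of the pressure are bounded. This needs a further condition on the initial data, which we determine exactly.
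\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a volume-additive mixture of $N>1$ incompressible fluids with specific volumes $V_1,\ldots,V_N$, the partial mass densities are tied by the relation
\begin{align*}
\rho_1V_1+\ldots+\rho_NV_N=1 .
\end{align*}
Unless all $V_i$ coincide, diffusion changes the total density of such a mixture, and the velocity has nonzero divergence. This matters when the model is derived from a compressible one. For a single fluid, solenoidal test functions remove the pressure from the low Mach-number limit \cite{LM98}. For a mixture, the pressure has to be estimated.

The incompressible model is derived thermodynamically in \cite{BDD21}. Weak solutions for a binary mixture are studied in \cite{FLM16}, and local strong solutions in \cite{BD21}. For weak solutions of the compressible model see \cite{DDGG20}. The passage from one system of PDEs to the other is the main result of Druet's paper \cite[Theorem 4.3]{Dru22}. If the mobility is uniformly positive, the data are well prepared and the limit system has a regular solution, then the densities, the velocity and the suitably shifted pressure converge in $L^1$. We know of no other proof of this result. Later work on two-phase flows, such as \cite{ALN24}, \cite{Leb26} and \cite{LLZ26}, concerns solenoidal limits.

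Most of the proof in \cite{Dru22} is spent on the pressure. It is written as an implicit function of the total density and the entropic variables, and this function is estimated uniformly in the Mach-number (Lemma 6.1 there). The mean values of the entropic variables are bounded (Appendix D and Corollary 6.6). A first Bogovskii estimate bounds the pressure in $L^1$ (Lemma 6.3). A second one, which uses the first, treats small and large densities (Proposition 6.9). Nearly vanishing species need a further argument (Lemma 6.10).

The purpose of the present paper is to replace this chain by three observations.
\begin{enumerate}[(1)]
\item By a continuity argument, only times of small relative energy matter. At such times the state is close to the limit state on at least half of the domain, and we normalise the pressure by its mean over that set. This makes a priori bounds for mean values unnecessary.
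\item Concavity of the Gibbs energies gives a pointwise inequality, \eqref{key} below. It shows that, up to a term controlled by diffusion, the pressure is bounded above away from the maximal density and bounded below away from the minimal density.
\item We add to the comparison velocity a corrector whose divergence has the sign of the pressure near these two thresholds. The uncontrolled part of the pressure then enters the relative energy inequality with the good sign.
\end{enumerate}

Several ingredients are borrowed. The relative energy method and the splitting into an essential and a residual set are as in \cite{FJN12} and \cite{FN17}. The treatment of the diffusion term, and the use of mass conservation to locate the mean pressure, follow \cite{Dru22}. Combining the relative energy with an inverse divergence of a function of the density is an idea that Feireisl, Lu and Novotn\'y used for hard-sphere pressure laws \cite{FLN18}. It also appears in \cite{KN22} and \cite{Dru22}. In those papers it produces a separate pressure identity, whereas we put the field into the comparison velocity. Apart from textbook inequalities, the only results we quote are the mapping properties of the Bogovskii operator, the DiPerna--Lions commutator lemma, and Ne\v{c}as' lemma on distributions with gradient in $W^{-1,a}$. No result of \cite{Dru22} is used. We do not discuss its two companion statements, the conditional Theorem 4.1 and the compactness result Theorem 4.5.

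Sections \ref{PDES} and \ref{MATH} contain the equations and the theorem. The relative energy inequality is derived in Section \ref{RELEN}, and the theorem is proved in Section \ref{CONV}. The appendix holds three auxiliary proofs and an example in which the pressure shifts are unbounded.

\section{PDE description of the mixture at low Mach-number}\label{PDES}

We use the dimensionless system of \cite[Section 3]{Dru22}, with $m={\rm Ma}^{-2}\in\mathbb{N}$. Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and $Q=\Omega\times(0,T)$. The densities $\rho=(\rho_1,\ldots,\rho_N)$, with sum $\varrho$, and the velocity $v$ obey
\begin{align}
\partial_t\rho_i+\divv\Big(\rho_iv-\sum_{j}\Mob_{ij}(\rho)\nabla\mu_j\Big)&=0\quad\text{for } i=1,\ldots,N,\label{mass}\\
\partial_t(\varrho v)+\divv\big(\varrho v\otimes v-\St(\nabla v)\big)+\nabla\pi&=\varrho b.\label{mom}
\end{align}
Here $b$ is the constant gravity vector, and $\St(\nabla v)=2\eta(\nabla v)_{\rm sym}+\lambda\divv v\,\mathbb{I}$ with constants $\eta>0$ and $\lambda\ge-2\eta/3$. The velocity and the normal diffusion fluxes vanish on $\partial\Omega$.

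Given molar masses $M_i>0$, the mole fractions and the mixing energy are
\begin{align*}
\hat x_i(\rho)=\frac{\rho_i}{M_i\,n(\rho)},\qquad n(\rho)=\sum_j\frac{\rho_j}{M_j},\qquad k(\rho)=\sum_i\frac{\rho_i}{M_i}\ln\hat x_i(\rho).
\end{align*}
The function $k\le0$ is continuous and positively homogeneous on $[0,\infty)^N$. In the open orthant it is smooth, and
\begin{align}\label{kprop}
\partial_ik(\rho)=M_i^{-1}\ln\hat x_i(\rho)\le0,\qquad Dk(\rho)\cdot\rho=k(\rho),\qquad D^2k(\rho)\,\rho=0 .
\end{align}

\smallskip
{\bf Compressible mixture.} Let $g=(g_1,\ldots,g_N)$ be the Gibbs energies of the pure substances. The thermodynamic pressure $s=\hat p(\rho)$ is the root of the equation of state
\begin{align}\label{EOS}
\rho\cdot g'(s)=1,
\end{align}
and $\hat p(0):=0$. With $g^m(\tau):=m\,(g(1+\tau/m)-g(1))$, the system is closed by
\begin{align}\label{const}
\pi=m\,(s-1),\qquad \mu=g^m(\pi)+Dk(\rho).
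\end{align}
The free energy is
\begin{align*}
f^m=mF+k,\qquad F(\rho):=\rho\cdot(g(s)-g(1))-(s-1),\qquad F(0):=1 .
\end{align*}

\smallskip
{\bf Incompressible mixture.} Put $V:=g'(1)$. We write $(r,p,u)$ for the densities, the pressure and the velocity of the limit model, and $\varrho^\infty=\sum_ir_i$. They satisfy \eqref{mass}, \eqref{mom} and the same boundary conditions, with \eqref{EOS}, \eqref{const} replaced by
\begin{align}\label{incomp}
r\cdot V=1,\qquad \mu^\infty=p\,V+Dk(r).
\end{align}

\section{Notations, assumptions and the main result}\label{MATH}

{\bf Notations:} We let $1^N=(1,\ldots,1)$, and $\cP$ is the orthogonal projection of $\R^N$ onto $\{1^N\}^\perp$. The norm of $L^a(\Omega)$ is $\|\cdot\|_a$, the conjugate exponent is $a'$, and $\langle\cdot\rangle$ is the mean value over $\Omega$. Positive constants $c$, $C$ may depend on $\Omega$, $T$, the constitutive data and the limit solution. They do not depend on $m$, on time or on the weak solution.

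\subsection{Assumptions for the free energy and the mobility}
\begin{enumerate}
\item[(A)] Each $g_i\in C^2(0,\infty)$ satisfies $g_i'>0$, $g_i''<0$, $g_i'(0+)=\infty$ and $g_i'(\infty)=0$. There are $\alpha\ge\beta>1$ such that
\begin{align}\label{growth}
\beta\,s\,g_i'(s)\le g_i(s)\le\alpha\,s\,g_i'(s)\quad\text{for all large } s,
\end{align}
and $\gamma:=\alpha/(\alpha-1)>3/2$. The vector $V$ is not parallel to $1^N$.
\item[(B)] The matrix $\Mob(\rho)$ is symmetric and Lipschitz continuous on $[0,\infty)^N$, and $\Mob(\rho)1^N=0$. There is $\lambda_0>0$ with $\Mob(\rho)X\cdot X\ge\lambda_0|\cP X|^2$ for all $\rho$ and $X$.
\end{enumerate}

\subsection{Solution concept}
A \emph{weak solution} of the compressible problem with data $(\rho^0,v^0)$ is a pair $(\rho,v)$ such that
\begin{gather*}
0\le\rho_i\in L^\infty(0,T;L^\gamma),\qquad v\in L^2(0,T;W^{1,2}_0),\\
\sqrt\varrho\,v\in L^\infty(0,T;L^2),\qquad\pi\in L^1(Q),
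\end{gather*}
and such that the following holds. There is a field $q$ with values in $\{1^N\}^\perp$, with $q(t)\in W^{1,2}(\Omega)$ for almost all $t$ and $\nabla q\in L^2(Q)$. Almost everywhere on $\{\varrho>0\}$, all $\rho_i$ are positive and $q=\cP\mu$. For Lipschitz functions $\phi$ on $\overline Q$, for $\varphi\in C_c^1(\Omega\times[0,T])$ and for almost all $t$,
\begin{align}
\int_\Omega\rho\cdot\phi\,\Big|_0^t&=\int_0^t\!\!\int_\Omega\rho\cdot(\partial_t+v\cdot\nabla)\phi-\Mob(\rho)\nabla q:\nabla\phi,\label{wmass}\\
\int_\Omega\varrho v\cdot\varphi\,\Big|_0^t&=\int_0^t\!\!\int_\Omega\varrho v\cdot(\partial_t+v\cdot\nabla)\varphi-\St(\nabla v):\nabla\varphi+\pi\divv\varphi+\varrho b\cdot\varphi,\label{wmom}
\end{align}
and the energy inequality is valid:
\begin{align}\label{energy}
\int_\Omega\Big(\frac\varrho2|v|^2+f^m(\rho)\Big)\Big|_0^t\le\int_0^t\!\!\int_\Omega\varrho b\cdot v-\St(\nabla v):\nabla v-\Mob(\rho)\nabla q:\nabla q .
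\end{align}
This class contains the weak solutions considered in \cite[Theorem 4.3]{Dru22}, and it allows for vacuum. For the limit system we assume:
\begin{enumerate}
\item[(C)] The incompressible problem has a solution on $(0,T)$ with $r,\,p\in W^{1,\infty}(Q)$, $u\in W^{1,6}(0,T;L^6)\cap L^6(0,T;W^{2,6})$ and $r_i\ge r_0>0$ for all $i$.
\end{enumerate}

\subsection{Convergence result}

\begin{theo}\label{main}
Assume {\rm(A)}, {\rm(B)} and {\rm(C)}. For every $m$, let $(\rho^m,v^m)$ be a weak solution with data $(\rho^{0,m},u(0))$, where
\begin{align}\label{data}
\|\rho^{0,m}-r(0)\|_1+m\,\|\hat p(\rho^{0,m})-1\|_2^2\longrightarrow0 .
\end{align}
Define
\begin{align*}
\varepsilon_m:=\frac1m+\int_\Omega\big(f^m(\rho^{0,m})-Dk(r(0))\cdot\rho^{0,m}\big),\qquad\Theta_m:=m\int_\Omega(\rho^{0,m}\cdot V-1).
\end{align*}
Then $\varepsilon_m\to0$, and there are $\zeta^m\in L^\infty(0,T)$ such that, for all large $m$,
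\begin{gather}
\|\rho^m-r\|_{L^\infty(0,T;L^{3/2})}+\|v^m-u\|_{L^2(0,T;W^{1,2})}+\|\pi^m+\zeta^m-p\|_{L^1(Q)}\le C\sqrt{\varepsilon_m},\label{rate}\\
\|\zeta^m\|_{L^1(0,T)}\le C\,(1+|\Theta_m|).\label{shift}
\end{gather}
Conversely, if $\pi^m+\bar\zeta^m\to p$ in $L^1(Q)$ for some sequence $\bar\zeta^m$ that is bounded in $L^1(0,T)$, then $\Theta_m$ is bounded.
\end{theo}

\begin{rem}
\begin{enumerate}[(i)]
\item The hypotheses of \cite[Theorem 4.3]{Dru22} imply those of Theorem \ref{main}. In the labels used there, we keep (A1)--(A3), (A5), (B1), (B2), (B3$'$) and (C). The condition $\gamma\ge9/5$ is relaxed to $\gamma>3/2$, and the ordering condition (A$'$) to $\cP V\ne0$. Conditions (A4) and (A6), and the separate hypotheses on the initial energy and mean density, are dropped.
\item That theorem asserts $\sup_m\|\zeta^m\|_{L^1}<\infty$ with no condition on $\Theta_m$. In this generality the assertion is false, see Appendix \ref{EXAMPLE}. The proof in \cite{Dru22} passes through its Lemma D.3, which assumes $\Theta_m\to0$. Theorem \ref{main} gives the bound in every case in which it is true, and the three convergences with no condition on $\Theta_m$.
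\item If $\rho^{0,m}=r(0)$, then $\varepsilon_m=1/m$ and $\Theta_m=0$. The error in \eqref{rate} is then at most a constant times the Mach-number.
\end{enumerate}
\end{rem}

\section{Relative energy with a corrected velocity}\label{RELEN}

From now on $m$ is large, and we omit it from the weak solution. We put
\begin{gather*}
\tv:=v-u,\qquad\tq:=q-\cP\mu^\infty,\qquad\theta:=\rho\cdot V-1,\\
h:=f^m(\rho)-Dk(r)\cdot\rho,\qquad H(t):=\int_\Omega h .
\end{gather*}
For the limit solution we abbreviate
\begin{align*}
D_t:=\partial_t+u\cdot\nabla,\qquad A:=D_tu-b,\qquad\xi:=D_tr+r\divv u .
\end{align*}
By (C) and Sobolev embedding, $u$ is bounded, $\mu^\infty$ is Lipschitz, and
\begin{align*}
\psi:=1+\|A\|_6+\|\nabla u\|_\infty\in L^2(0,T).
\end{align*}
The continuity equation gives $\divv u=-D_t\varrho^\infty/\varrho^\infty$, so $\divv u$ and $\xi$ are bounded as well. From \eqref{mass} and \eqref{incomp} we get, for almost all $t$ and all $\phi\in W^{1,2}(\Omega;\R^N)$,
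\begin{align}\label{xi}
\xi\cdot1^N=0,\qquad\xi\cdot V=\divv u,\qquad\int_\Omega\xi\cdot\phi=-\int_\Omega\Mob(r)\nabla\mu^\infty:\nabla\phi .
\end{align}

\subsection{Elementary bounds}
Taylor's formula gives
\begin{align}\label{taylor}
|g^m(\tau)-\tau V|\le C\tau^2/m\quad\text{for }|\tau|\le m/2 .
\end{align}
The next lemma is one-variable calculus and is proved in Appendix \ref{FREE}.

\begin{lemma}\label{Flemma}
Let $\rho\in[0,\infty)^N$, $s=\hat p(\rho)$ and $\omega(s):=\min\{|s-1|,|s-1|^2\}$. Then
\begin{align*}
c\,\omega(s)\le F(\rho)\le C\omega(s),\qquad\varrho^\gamma\le C(1+s),\qquad\theta=\Phi(\rho)\,(s-1),
\end{align*}
where $0\le\Phi\le C$ everywhere, and $\Phi\ge c$ if $|s-1|\le1/2$.
\end{lemma}

Let $\varrho_{\min}:=1/\max_iV_i$ and $\varrho_{\max}:=1/\min_iV_i$. Since $r\cdot V=1$, $r_i\ge r_0$ and the $V_i$ are not all equal, we can fix $0<\delta\le r_0/2$ such that $\varrho_{\min}+3\delta\le\varrho^\infty\le\varrho_{\max}-3\delta$ on $\overline Q$. At each time we split $\Omega$ into a good and a bad set,
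\begin{align*}
G:=\Big\{|s-1|\le\tfrac12,\ \sum_i|\rho_i-r_i|\le\delta\Big\},\qquad B:=\Omega\setminus G .
\end{align*}

\begin{lemma}\label{coerc}
We have $h\ge0$ and
\begin{gather}
|\rho-r|^2+\pi^2/m\le Ch\ \text{ on }G,\qquad1+\varrho^\gamma\le Ch\ \text{ on }B,\label{GB}\\
(|p|+|D_tp|)\,|\theta|\le h/2+C/m\ \text{ on }\Omega.\label{theta}
\end{gather}
In particular, at times when $H\le1$,
\begin{align}\label{norms}
|B|\le CH,\quad\|\varrho\|_\gamma\le C,\quad\|\varrho\|_{L^{3/2}(B)}\le CH^{2/3},\quad\|\rho-r\|_{3/2}\le CH^{1/2}.
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{Flemma} and Pinsker's inequality,
\begin{align*}
h=mF(\rho)+n(\rho)\sum_i\hat x_i(\rho)\ln\frac{\hat x_i(\rho)}{\hat x_i(r)}\ge c\,m\,\omega(s)+\frac{n(\rho)}2|\hat x(\rho)-\hat x(r)|^2 .
\end{align*}
If $|s-1|>1/2$, then $1+\varrho^\gamma\le C(1+s)\le C\omega(s)\le Ch$. If $|s-1|\le1/2$, then \eqref{EOS} confines $\varrho$ and $n(\rho)$ between positive constants. Moreover $\rho_i=M_i\hat x_i/\sum_jM_j\hat x_jg_j'(s)$ is a Lipschitz function of $(s,\hat x)$ there, with value $r_i$ at $(1,\hat x(r))$. Hence $|\rho-r|^2+m(s-1)^2\le Ch$. If such a point lies in $B$, it follows that $h\ge c\,\delta^2$, while $\varrho\le C$. This proves \eqref{GB}, and \eqref{norms} follows by integration. Finally $|\theta|\le C|s-1|\le C(\sqrt{h/m}+h/m)$, which gives \eqref{theta} for large $m$.
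\end{proof}

\subsection{The corrector}
Fix $L\in C^1([0,\infty);[-1,1])$ such that
\begin{align*}
L=\begin{cases}-1&\text{on }[0,\varrho_{\min}+\delta],\\ \phantom{-}0&\text{on }[\varrho_{\min}+2\delta,\varrho_{\max}-2\delta],\\ \phantom{-}1&\text{on }[\varrho_{\max}-\delta,\infty).\end{cases}
\end{align*}
Then $L(\varrho)$ and $\varrho L'(\varrho)$ are bounded and vanish on $G$. The renormalised continuity equation
\begin{align}\label{renorm}
\partial_tL(\varrho)+\divv(L(\varrho)v)=\big(L(\varrho)-\varrho L'(\varrho)\big)\divv v
\end{align}
holds with initial value $L(\varrho^0)$ and with test functions that need not vanish on $\partial\Omega$. This is classical if $\varrho\in L^2(Q)$, and it is often made part of the definition of a weak solution. Lemma \ref{renlemma} shows that it is automatic here.

We recall the Bogovskii operator $\cB$ of a bounded Lipschitz domain, see \cite[Theorem 11.17]{FN17} and \cite{GHH06}. It is linear and acts on functions $f$ with $\langle f\rangle=0$. For $1<a<\infty$ it maps $L^a$ into $W^{1,a}_0$, with
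\begin{align*}
\divv\cB f=f,\qquad\|\cB f\|_{W^{1,a}}\le C_a\|f\|_a,\qquad\|\cB f\|_a\le C_a\|f\|_{(W^{1,a'}(\Omega))^*}.
\end{align*}
By the last bound it extends to the functionals on $W^{1,a'}(\Omega)$ that annihilate constants. We define the corrector $w$ and the comparison velocity $U$ by
\begin{align}\label{wdef}
w:=K\,\cB\big(L(\varrho)-\langle L(\varrho)\rangle\big),\qquad U:=u+w,\qquad K:=2+2\|\divv u\|_{L^\infty(Q)} .
\end{align}
For $a\in\{2,6\}$ we have $W^{1,a'}\subset L^2$. Thus \eqref{renorm} bounds the norm of $\partial_tL(\varrho)$ in $(W^{1,a'})^*$ by $C(\|v\|_{L^a(B)}+\|\divv v\|_{L^2(B)})$. Since $v=u+\tv$ with $u$ and $\divv u$ bounded, we obtain
\begin{align}\label{west}
\begin{aligned}
\|w\|_{W^{1,a}}&\le C_a|B|^{1/a}&&\text{for }1<a<\infty,\\
\|\partial_tw\|_a&\le C\big(\|\nabla\tv\|_2+|B|^{1/a}\big)&&\text{for }a\in\{2,6\}.
\end{aligned}
\end{align}

\subsection{Relative energy inequality}
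The relative energy and the relative dissipation are
\begin{align*}
\cE:=\int_\Omega\frac\varrho2|v-U|^2+h,\qquad\cD:=\int_\Omega\St(\nabla\tv):\nabla\tv+\Mob(\rho)\nabla\tq:\nabla\tq .
\end{align*}

\begin{prop}\label{REI}
For almost all $t$,
\begin{align}\label{rei}
\Big(\cE-\int_\Omega p\,\theta\Big)\Big|_0^t+\int_0^t\cD\le\int_0^t\cR,
\end{align}
where $\cR=\cR^1+\cR^2+\cR^3+\cR^4\in L^1(0,T)$ and
\begin{align*}
\cR^1&:=-\int_\Omega\Big\{\big((\varrho-\varrho^\infty)A+\varrho(\tv\cdot\nabla)u\big)\cdot(v-U)+(\rho-r)\cdot(\tv\cdot\nabla)\mu^\infty+\theta D_tp\Big\},\\
\cR^2&:=\int_\Omega\St(\nabla\tv):\nabla w-\varrho\big(D_tw+(\tv\cdot\nabla)w\big)\cdot(v-U),\\
\cR^3&:=-\int_\Omega\big(\Mob(\rho)-\Mob(r)\big)\nabla\mu^\infty:\nabla\tq,\\
\cR^4&:=\int_\Omega\xi\cdot\big(\tq-(\pi-p)V-D^2k(r)(\rho-r)\big)-\int_\Omega(\pi-p)\divv w .
\end{align*}
\end{prop}

\begin{proof}
From \eqref{energy} we subtract \eqref{wmom} with $\varphi=U$, and \eqref{wmass} with $\phi=\mu^\infty-\frac12|U|^21^N$. These test functions are admissible by \eqref{west} and Lemma \ref{testlemma}. Since $f^m(\rho)-\mu^\infty\cdot\rho+p=h-p\,\theta$, the first term in \eqref{rei} is at most the integral over $\Omega\times(0,t)$ of
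\begin{align*}
&-\varrho\big((\partial_t+v\cdot\nabla)U-b\big)\cdot(v-U)-\St(\nabla v):\nabla(v-U)-\pi\divv U\\
&-\Mob(\rho)\nabla q:\nabla\tq-\rho\cdot(\partial_t+v\cdot\nabla)\mu^\infty+\partial_tp .
\end{align*}
To this we add the limit momentum equation tested with $v-U$, namely
\begin{align*}
0=\int_\Omega\varrho^\infty A\cdot(v-U)+\St(\nabla u):\nabla(v-U)+v\cdot\nabla p+p\divv U .
\end{align*}
We have $(\partial_t+v\cdot\nabla)U-b=A+(\tv\cdot\nabla)u+D_tw+(\tv\cdot\nabla)w$ and $v-U=\tv-w$. Hence the inertial and viscous terms give the first term of $\cR^1$, all of $\cR^2$, and the viscous part of $-\cD$. By \eqref{xi}, the terms containing $\divv U$ add up to $-(\pi-p)(\xi\cdot V+\divv w)$, and
\begin{align*}
-\int_\Omega\Mob(\rho)\nabla q:\nabla\tq=-\int_\Omega\Mob(\rho)\nabla\tq:\nabla\tq+\cR^3+\int_\Omega\xi\cdot\tq .
\end{align*}
By \eqref{kprop} and \eqref{incomp}, every first-order derivative $\partial$ satisfies $\partial p=r\cdot\partial\mu^\infty$, and $D_t\mu^\infty=VD_tp+D^2k(r)\xi$. So the remaining terms are
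\begin{align*}
(\partial_t+v\cdot\nabla)p&-\rho\cdot(\partial_t+v\cdot\nabla)\mu^\infty=-(\rho-r)\cdot(D_t+\tv\cdot\nabla)\mu^\infty\\
&=-\theta D_tp-\xi\cdot D^2k(r)(\rho-r)-(\rho-r)\cdot(\tv\cdot\nabla)\mu^\infty .
\end{align*}
Summing up gives \eqref{rei}.
\end{proof}

\section{Convergence of the weak solutions}\label{CONV}

By \eqref{norms} there is a constant $0<\cE_*\le1$ such that $\cE\le\cE_*$ implies $|B|\le|\Omega|/2$. In the next two subsections we work at a fixed time, outside a null set, at which $\cE\le\cE_*$. We write $E:=\sqrt{\cE}$ and $D:=\sqrt{\cD}$. The inequalities of Korn and Sobolev, together with (B), \eqref{norms} and \eqref{west}, give
\begin{align}\label{ED}
\|\tv\|_6+\|\nabla\tv\|_2+\|\nabla\tq\|_2\le CD,\qquad\|w\|_6+\|\nabla w\|_2+\|\sqrt\varrho\,\tv\|_2\le CE .
\end{align}
For the last term we used $\tv=(v-U)+w$ and $\|\sqrt\varrho\,w\|_2\le\|\sqrt\varrho\|_3\|w\|_6$.

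\subsection{Estimates for the pressure-field}
We normalise the pressure on the good set, and shift the chemical potentials accordingly:
\begin{align}\label{zeta}
\zeta:=\frac1{|G|}\int_G(p-\pi),\qquad\sigma:=\pi+\zeta-p,\qquad z:=\tq+\zeta\,\cP V .
\end{align}
Thus $\int_G\sigma=0$ and $\nabla z=\nabla\tq$. On $G$, the states $\rho$ and $r$ lie in a fixed compact convex subset of $(0,\infty)^N$. Therefore \eqref{taylor} and \eqref{GB} yield
\begin{align}\label{onG}
\begin{aligned}
z-\sigma\cP V&=\cP\big(g^m(\pi)-\pi V+Dk(\rho)-Dk(r)\big)\\
&=\cP D^2k(r)(\rho-r)+O(h)\qquad\text{on }G .
\end{aligned}
\end{align}

\begin{lemma}\label{good}
We have $\|z\|_2+\|\sigma\|_{L^1(G)}\le C(E+D)$.
\end{lemma}

\begin{proof}
By \eqref{onG} and \eqref{norms}, $\|z-\sigma\cP V\|_{L^1(G)}\le CE$. Since $\int_G\sigma=0$, it follows that
\begin{align*}
|G|\,|\langle z\rangle|\le\Big|\int_Gz\Big|+\|z-\langle z\rangle\|_1\le CE+\|z-\langle z\rangle\|_1 .
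\end{align*}
Poincar\'e's inequality gives $\|z-\langle z\rangle\|_2\le CD$, and $|G|\ge|\Omega|/2$. This proves the bound for $z$. The bound for $\sigma$ follows because $\cP V\ne0$.
\end{proof}

The next lemma is the only information on the pressure that we need on the bad set.

\begin{lemma}\label{sign}
Almost everywhere in $\Omega$, we have $|\sigma|\le L(\varrho)\,\sigma+C(1+|z|)$.
\end{lemma}

\begin{proof}
Let $\pi_0:=p-\zeta$, so that $\sigma=\pi-\pi_0$. By \eqref{GB}, $|\pi_0|\le C+C\|\pi\|_{L^2(G)}\le C\sqrt m$. Hence $|\pi_0|\le m/2$ for large $m$, and \eqref{taylor} gives $|g^m(\pi_0)-\pi_0V|\le C$. Where $\varrho=0$ we have $\sigma=-m-\pi_0<0$ and $L(\varrho)=-1$, so the claim holds there.

Let $\varrho>0$ and $y:=\rho/\varrho$. By concavity, $g_i^m(\pi)\ge g_i^m(\pi_0)+g_i'(s)\,\sigma$ and $g_i^m(\pi)\le\pi V_i$. Together with \eqref{EOS}, \eqref{kprop} and $y\cdot Dk(\rho)=k(y)\ge-C$, this gives
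\begin{align*}
y\cdot(\mu-\pi_0V)\ge\sigma/\varrho-C,\qquad e^j\cdot(\mu-\pi_0V)\le\sigma V_j ,
\end{align*}
where $e^j$ is the $j$th unit vector. We subtract these inequalities. The vector $y-e^j$ is bounded and orthogonal to $1^N$, and $\cP(\mu-\pi_0V)=z+\cP Dk(r)$. Hence
\begin{align}\label{key}
\Big(\frac1\varrho-V_j\Big)\,\sigma\le C(1+|z|)\quad\text{for }j=1,\ldots,N .
\end{align}
If $\sigma>0$ and $L(\varrho)\ne1$, then $\varrho<\varrho_{\max}-\delta$, so $1/\varrho-\min_jV_j\ge c$. If $\sigma<0$ and $L(\varrho)\ne-1$, then $\varrho>\varrho_{\min}+\delta$, so $1/\varrho-\max_jV_j\le-c$. In both cases \eqref{key} gives $|\sigma|\le C(1+|z|)$, which implies the claim. In all other cases $|\sigma|=L(\varrho)\sigma$.
\end{proof}

\subsection{The stability estimate}

\begin{prop}\label{stab}
At almost every time at which $\cE\le\cE_*$,
\begin{align*}
\cR+\|\sigma\|_{L^1(B)}\le\tfrac12\cD+C\psi^2\,(\cE+1/m).
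\end{align*}
\end{prop}

\begin{proof}
By Young's inequality, it suffices to bound the left-hand side by $C\psi E(E+D)+C/m$.

\smallskip
{\bf Estimate of $\cR^1$.} H\"older's inequality, \eqref{theta}, \eqref{norms} and \eqref{ED} give
\begin{align*}
\cR^1&\le\big(\|\varrho-\varrho^\infty\|_{3/2}\|A\|_6+\|\sqrt\varrho\|_3\|\sqrt\varrho\,\tv\|_2\|\nabla u\|_\infty\big)\|\tv-w\|_6\\
&\quad+C\|\rho-r\|_{3/2}\|\tv\|_3+\cE+C/m\\
&\le C\psi E(E+D)+C/m .
\end{align*}

{\bf Estimate of $\cR^2$.} By \eqref{west}, $\|D_tw\|_a\le C(D+\cE^{1/a})$ for $a\in\{2,6\}$. Since $\varrho$ is bounded on $G$,
\begin{align*}
\|\sqrt\varrho\,D_tw\|_2&\le C\|D_tw\|_2+\|\varrho\|_{L^{3/2}(B)}^{1/2}\|D_tw\|_6\\
&\le C(D+E)+C\cE^{1/3}(D+\cE^{1/6})\le C(E+D).
\end{align*}
Because $\gamma>3/2$, the relation $1/a=1/3-1/(2\gamma)$ defines a finite exponent $a$, and
\begin{align*}
\|\sqrt\varrho\,(\tv\cdot\nabla)w\|_2\le\|\sqrt\varrho\|_{2\gamma}\|\tv\|_6\|\nabla w\|_a\le CD .
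\end{align*}
With $\|\sqrt\varrho\,(v-U)\|_2+\|\nabla w\|_2\le CE$ we conclude that $\cR^2\le CE(E+D)$.

\smallskip
{\bf Estimate of $\cR^3$.} Let $d:=\Mob(\rho)\nabla\tq:\nabla\tq\ge\lambda_0|\nabla\tq|^2$. On $G$ the integrand is bounded by $C|\rho-r|\sqrt d$. On $B$ it is bounded by $C\sqrt{(1+\varrho)d}$, by the Cauchy--Schwarz inequality for $\Mob(\rho)$ and the bound $|\Mob(\rho)|\le C(1+\varrho)$. By \eqref{GB}, both are at most $C\sqrt{hd}$. Thus $\cR^3\le CED$.

\smallskip
{\bf Estimate of $\cR^4$.} Since $\xi\cdot1^N=0$, the first integrand equals $\xi\cdot(z-\sigma V-D^2k(r)(\rho-r))$. On $G$ it is $O(h)$ by \eqref{onG}. On $B$ it is at most $|\sigma\divv u|+C(h+|z|)$ by \eqref{xi} and \eqref{GB}.

In the second integral we may replace $\pi-p$ by $\sigma$, because $\divv w$ has mean zero. The set $G$ then contributes nothing, since $L(\varrho)=0$ on $G$ and $\int_G\sigma=0$. Moreover $|\langle L(\varrho)\rangle|\le|B|/|\Omega|\le1/2$. So Lemma \ref{sign} gives
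\begin{align*}
\int_\Omega(\pi-p)\divv w=K\int_B\sigma\,\big(L(\varrho)-\langle L(\varrho)\rangle\big)\ge\frac K2\int_B|\sigma|-C\int_B(1+|z|).
\end{align*}
By the choice of $K$ in \eqref{wdef}, and by \eqref{norms} and Lemma \ref{good},
\[
\cR^4+\|\sigma\|_{L^1(B)}\le C\big(\cE+|B|+|B|^{1/2}\|z\|_2\big)\le CE(E+D).\qedhere
\]
\end{proof}

\subsection{The convergence argument}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Initial values.} Lemma \ref{Flemma} gives $mF(\rho)\le Cm(s-1)^2$. Also $k(\rho)-Dk(r)\cdot\rho\le C|\rho-r|$. This follows from Taylor's formula if $|\rho-r|\le r_0/2$, and from $k\le0$ otherwise. Hence \eqref{data} implies $\varepsilon_m=1/m+H(0)\to0$. Since $v(0)=u(0)$, the bounds \eqref{norms} and \eqref{west} at $t=0$ give
\begin{align*}
\cE(0)\le H(0)+\|\varrho^0\|_{3/2}\|w(0)\|_6^2\le C\varepsilon_m .
\end{align*}

{\bf Gronwall's lemma.} By \eqref{theta} there is $C_0$ with $|\int_\Omega p\,\theta|\le\cE/2+C_0/m$. Consider the absolutely continuous function
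\begin{align*}
Y(t):=\frac32\,\cE(0)+\frac{2C_0+1}m+\int_0^t(\cR-\cD).
\end{align*}
Then $Y(0)\le C\varepsilon_m$, and Proposition \ref{REI} gives $\cE+1/m\le2Y$ almost everywhere. At almost every time with $2Y\le\cE_*$, Proposition \ref{stab} therefore applies, and
\begin{align}\label{ode}
Y'+\tfrac12\cD+\|\sigma\|_{L^1(B)}\le C\psi^2Y .
\end{align}
Until $2Y$ first reaches $\cE_*$, we thus have $Y\le Y(0)\exp(C\int_0^T\psi^2)\le C\varepsilon_m$. For large $m$ this level is never reached. So \eqref{ode} holds almost everywhere in $(0,T)$, and
\begin{align*}
\|\cE\|_{L^\infty(0,T)}+\int_0^T\big(\cD+\|\sigma\|_{L^1(B)}\big)\le C\varepsilon_m .
\end{align*}
We take $\zeta^m:=\zeta$ from \eqref{zeta}, which is measurable and bounded by $C\sqrt m$. For the finitely many remaining $m$ we take $\zeta^m:=0$. The three bounds in \eqref{rate} now follow from \eqref{norms}, \eqref{ED} and Lemma \ref{good}, respectively.

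\smallskip
{\bf The shifts.} Choosing $\phi=V$ in \eqref{wmass} shows that $\int_\Omega\theta$ is constant in time. By Lemma \ref{Flemma},
\begin{align*}
\Theta_m=\int_\Omega\Phi\,\pi=\int_\Omega\Phi\,(\sigma+p)-\zeta\int_\Omega\Phi,\qquad\int_\Omega\Phi\ge c\,|G|\ge c\,|\Omega|/2 .
\end{align*}
Hence $|\zeta|\le C(1+|\Theta_m|+\|\sigma\|_1)$, and \eqref{shift} follows from \eqref{rate}. The first equality also gives $T|\Theta_m|\le C\|\pi^m\|_{L^1(Q)}$. This proves the converse, because its hypothesis makes $\pi^m$ bounded in $L^1(Q)$.
\end{proof}

\appendix

\section{Growth of the free energy function}\label{FREE}

\begin{proof}[Proof of Lemma \ref{Flemma}]
For $\rho=0$ the claims hold with $\Phi=1$. Otherwise the weights $\rho_ig_i'(s)$ have sum one by \eqref{EOS}. With these weights, $F$, $\varrho$ and $\theta$ are the averages of
\begin{align*}
F_i(s):=\int_1^s\Big(\frac{g_i'(\tau)}{g_i'(s)}-1\Big)d\tau,\qquad\frac1{g_i'(s)},\qquad\theta_i(s):=\frac{g_i'(1)}{g_i'(s)}-1,
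\end{align*}
respectively. Since $g_i''<0$, the quotients $F_i/\omega$ and $\theta_i/(s-1)$ extend to positive continuous functions on $(0,\infty)$. Both tend to $1$ as $s\to0$, because $g_i'(0+)=\infty$.

For large $s$, integrating \eqref{growth} gives $g_i(s)\ge cs^{1/\alpha}$, and then $g_i'(s)\ge cs^{1/\alpha-1}=cs^{-1/\gamma}$. By monotonicity, $1/g_i'(s)\le C(1+s)^{1/\gamma}$ for all $s$. This gives the bound for $\varrho$ and shows that $\theta_i/(s-1)$ is bounded. Finally, by \eqref{growth} and $g_i(\infty)=\infty$, all limit points of
\begin{align*}
\frac{F_i(s)}s=\frac{g_i(s)-g_i(1)}{s\,g_i'(s)}-1+\frac1s
\end{align*}
as $s\to\infty$ lie in $[\beta-1,\alpha-1]$. Hence $c\le F_i/\omega\le C$ on $(0,\infty)$.
\end{proof}

\section{Two properties of weak solutions}\label{WEAK}

Here $m$ is fixed, and constants may depend on the solution.

The first lemma goes beyond \cite{DL89} only if $\varrho\notin L^2(Q)$. That nonnegativity allows one to leave the DiPerna--Lions range of exponents is known from \cite{BCD21}. There it is used, by a different method, to prove uniqueness for velocities with bounded divergence.

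\begin{lemma}\label{renlemma}
Every weak solution satisfies \eqref{renorm}.
\end{lemma}

\begin{proof}
Extend $\varrho$ and $v$ by zero. By \eqref{wmass} and (B), $\partial_t\varrho+\divv(\varrho v)=0$ in $\R^3\times(0,T)$. Let $\kappa\ge0$ be a mollifier supported in the unit ball which is the cube of a smooth function, so that $|\nabla\kappa|\le C\kappa^{1/3}$. Write $f_\epsilon=f*\kappa_\epsilon$ and
\begin{align*}
R_\epsilon[f]&:=\divv(f_\epsilon v)-\divv(fv)_\epsilon\\
&\phantom{:}=f_\epsilon\divv v+\int f(x')\,(v(x)-v(x'))\cdot\nabla\kappa_\epsilon(x-x')\,dx' .
\end{align*}
By the chain rule, $\varrho_\epsilon$ satisfies \eqref{renorm} with initial value $L(\varrho^0_\epsilon)$ and the additional source $L'(\varrho_\epsilon)R_\epsilon[\varrho]$. It suffices to show that this source tends to zero in $L^1(Q)$, since the other terms pass to the limit by dominated convergence.

Let $f:=(\varrho-\ell)^+$ with $\ell>0$. The commutator lemma \cite[Lemma II.1]{DL89} states, in particular, that $R_\epsilon$ applied to a bounded function tends to zero in $L^1(Q)$ when $v\in L^2(0,T;W^{1,2})$. This disposes of $R_\epsilon[\varrho-f]$. Where $L'(\varrho_\epsilon)\ne0$, we have $0\le f_\epsilon\le\varrho_\epsilon\le C$. Let $\fint$ denote the average over the ball of radius $\epsilon$ about $x$. We use $f|\nabla\kappa|\le C(f\kappa)^{1/3}f^{2/3}$ and H\"older's inequality with the exponents $3$, $2$, $6$. This gives
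\begin{gather*}
|R_\epsilon[f]|\le Cf_\epsilon^{1/3}\Big(\fint f^{4/3}\Big)^{1/2}\big(|\divv v|+Z_\epsilon\big),\\
Z_\epsilon(x):=\frac1\epsilon\Big(\fint|v-v(x)|^6\Big)^{1/6}\le C\Big(\fint|\nabla v|^2\Big)^{1/2}+\frac1\epsilon\Big|v(x)-\fint v\Big| ,
\end{gather*}
where the last step is the Sobolev--Poincar\'e inequality. Thus $\|Z_\epsilon\|_2\le C\|\nabla v\|_2$, and
\begin{align*}
\|L'(\varrho_\epsilon)R_\epsilon[f]\|_{L^1(Q)}\le C\|f\|_{L^{4/3}(Q)}^{2/3}\|\nabla v\|_{L^2(Q)} .
\end{align*}
The right-hand side is independent of $\epsilon$ and tends to zero as $\ell\to\infty$.
\end{proof}

\begin{lemma}\label{testlemma}
Let $U\in W^{1,2}(0,T;L^6)\cap L^2(0,T;W^{1,a}_0)$ for all $a<\infty$, and let $U$ and $\divv U$ be bounded. Then \eqref{wmass} holds for $\phi=|U|^21^N$, and \eqref{wmom} holds for $\varphi=U$.
\end{lemma}

\begin{proof}
Both $\varrho$ and $\varrho v$ belong to $L^\infty(0,T;L^{6/5})$. The diffusion term in \eqref{wmass} vanishes when $\phi$ is parallel to $1^N$. So the first claim follows by density of smooth functions in $W^{1,2}(0,T;L^6)\cap L^2(0,T;W^{1,6})$.

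Let $1/a=1/3-1/(2\gamma)$, so that $\varrho v\otimes v$ and $\St(\nabla v)$ belong to $L^2(0,T;L^{a'})$. For $\chi\in C^1([0,T])$, equation \eqref{wmom} shows that the gradient of $\int_0^t\chi\pi\,d\tau$ lies in $W^{-1,a'}(\Omega)$. On a bounded Lipschitz domain, a distribution with this property lies in $L^{a'}(\Omega)$ (Ne\v{c}as' lemma, see \cite[Section 2]{AG94}). Hence \eqref{wmom} extends to $\varphi=\chi(t)\varphi_0(x)$ with $\varphi_0\in W^{1,a}_0$ and $\divv\varphi_0$ bounded.

The Fej\'er means of the cosine series of $U$ in time are finite sums of such products. They converge to $U$ in $W^{1,2}(0,T;L^6)\cap L^2(0,T;W_0^{1,a})$, and their divergences converge weakly$^*$ in $L^\infty(Q)$. Since $\pi\in L^1(Q)$, we can pass to the limit in \eqref{wmom}.
\end{proof}

\section{An example with unbounded pressure shifts}\label{EXAMPLE}

Take any constitutive data admitted in \cite[Theorem 4.3]{Dru22}, and let $c_m:=m^{1/4}$. Define $p(x)$ and $\pi^m(x)$ by
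\begin{align*}
\sum_i\exp\big(M_i(b\cdot x-pV_i)\big)=1,\qquad\sum_i\exp\big(M_i(b\cdot x+g_i^m(c_m)-g_i^m(\pi^m))\big)=1 .
\end{align*}
Both sums are strictly decreasing in the unknown, and $g^m(c_m+\tau)-g^m(c_m)\to\tau V$ locally uniformly in $\tau$. So $p$ is smooth, $\pi^m$ exists and is of class $C^2$ for large $m$, and $\pi^m-c_m\to p$ uniformly on $\Omega$.

Let $r$ and $\rho^m$ be the states whose mole fractions are the terms of these two sums, with $r\cdot V=1$ and $\hat p(\rho^m)=1+\pi^m/m$. Then
\begin{align*}
\mu^\infty=(b\cdot x)\,1^N,\qquad\mu^m=g^m(c_m)+(b\cdot x)\,1^N .
\end{align*}
The diffusion fluxes therefore vanish. By \eqref{kprop} and \eqref{EOS}, $\nabla\pi^m=\sum_i\rho_i^m\nabla\mu_i^m=\varrho^mb$, and likewise $\nabla p=\varrho^\infty b$. With zero velocity, these are stationary solutions of the two systems.

We have $\rho^m\to r$ uniformly and $m\|\hat p(\rho^m)-1\|_2^2=O(m^{-1/2})$. In particular the energies are bounded, and the mean densities converge to a point of $(\varrho_{\min},\varrho_{\max})$. After adding a constant to $p$ to meet the normalisation used in \cite{Dru22}, and discarding finitely many $m$, all hypotheses of \cite[Theorem 4.3]{Dru22} hold. Yet $\pi^m\to+\infty$ uniformly. Hence no sequence of shifts that is bounded in $L^1(0,T)$ can make the pressures converge.

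\end{document}
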